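\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the axioms of quantum vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Sole, Gardini and Kac characterized quantum vertex algebras by a quantum Borcherds identity, which is a family of identities between quantum fields indexed by two integers. We show that a single member of this family implies all the others. More generally, we determine which sets of these identities characterize quantum vertex algebras, either alone or together with skewsymmetry, $\mc S$-locality or associativity. The answer is expressed through residues of rational functions. If the classical limit is nondegenerate, then skewsymmetry and one quantum $n$-product identity with $n<0$ are enough. For a general classical limit they are not.
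\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic $0$ and let $V$ be a topologically free $\K[[h]]$-module. A \emph{braided state-field correspondence} on $V$ consists of a vacuum vector $\vac$, a unital translation covariant product $Y(z)(a\otimes b)=Y(a,z)b=a(z)b$ with translation operator $T$, and a braiding $\mc S(z)=1+O(h)$; see Section \ref{sec:def}. We consider three properties which it may have: \emph{$\mc S$-locality}
\begin{equation}\label{loc}
(z-w)^NY(z)(1\otimes Y(w))\mc S^{12}(z-w)(a\otimes b\otimes c)=(z-w)^Nb(w)a(z)c,
\end{equation}
\emph{associativity}
\begin{equation}\label{ass}
(t+w)^N\iota_{t,w}a(t+w)b(w)c=(t+w)^NY(a(t)b,w)c,
\end{equation}
and \emph{skewsymmetry}
\begin{equation}\label{skew}
Y(t)\mc S(t)(a\otimes b)=e^{tT}b(-t)a=:Y^{op}(t)(a\otimes b).
\end{equation}
Here $\iota_{z,w}$ is the expansion in non-negative powers of $w$. Equations \eqref{loc} and \eqref{ass} are required modulo each power of $h$, for some $N$ depending on that power and on $a,b$ (in \eqref{ass}, also on $c$). By \cite[Lem.1.2]{EK}, \cite[Lem.3.6]{DGK}, $\mc S$-locality implies skewsymmetry. Following \cite{DGK}, which adapts the notion of Etingof and Kazhdan \cite{EK}, we call $V$ a \emph{quantum vertex algebra} if \eqref{loc} and \eqref{ass} hold.

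Let $a^{\mc S}_{(n)}b=\Res_t t^nY(t)\mc S(t)(a\otimes b)$. For $m,n\in\Z$, denote by $B_{m,n}$ the identity
\begin{equation}\label{Bmn}
\begin{split}
\Res_z z^m\Big(&\iota_{z,w}(z-w)^nY(z)(1\otimes Y(w))\mc S^{12}(z-w)(a\otimes b\otimes c)\\
&-\iota_{w,z}(z-w)^nb(w)a(z)c\Big)
=\sum_{j\geq0}\binom mj w^{m-j}\,Y(a^{\mc S}_{(n+j)}b,w)c ,
\end{split}
\end{equation}
imposed for all $a,b,c\in V$. The \emph{quantum Borcherds identity} of index $n$ is the collection of all $B_{m,n}$, $m\in\Z$. The \emph{quantum $n$-product identity} is $B_{0,n}$. The main result of De Sole, Gardini and Kac is as follows.

\begin{theorem}[{\cite[Thm.5.13]{DGK}}]\label{thm:DGK}
For a braided state-field correspondence, each of the following conditions is equivalent to being a quantum vertex algebra:
\begin{enumerate}[(i)]
\item associativity and skewsymmetry;
\item the quantum Borcherds identities, for all $n\in\Z$;
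\item $\mc S$-locality and the quantum $n$-product identities, for all $n\in\Z$.
\end{enumerate}
\end{theorem}

Their list also contains the $\mc S$-Jacobi identity, a generating series form of (ii). That characterization and (i) go back to Li \cite{L10}.

In this paper we reduce conditions (ii) and (iii) as far as possible. Call $v\in V/hV$ a \emph{polynomial vector} if $a(z)v$ is a Laurent polynomial for every $a\in V/hV$. We say that $V/hV$ \emph{has no polynomial vectors} if $0$ is the only one. This is the case if $V/hV\neq\K$ is nondegenerate in the sense of \cite{EK}, or if it is a conformal vertex algebra of non-zero central charge (Remark \ref{rem:poly}).

\begin{theorem}\label{thm:A}
For a braided state-field correspondence $V$, each of the following conditions is equivalent to being a quantum vertex algebra:
\begin{enumerate}[(i)]
\item the single identity $B_{-1,n}$, for one $n<0$;
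\item the quantum Borcherds identity, for one $n<0$;
\item skewsymmetry and the single identity $B_{m,n}$, for one pair $m,n<0$;
\item skewsymmetry and the quantum $n$-product identities for $n=-1$ and for infinitely many $n>0$.
\end{enumerate}
If $V/hV$ has no polynomial vectors, then so is:
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item skewsymmetry and the quantum $n$-product identity, for one $n<0$.
\end{enumerate}
These conditions are optimal. No other identity $B_{m,n}$ can be used in (i) or (iii). The set of all $n\geq0$ is not enough in (ii) or (v). A set of indices can be used in (iv) only if it contains $-1$ and is unbounded above. In (iii)--(v), this remains true if skewsymmetry is replaced by $\mc S$-locality.
\end{theorem}

Theorem \ref{thm:A} is a special case of a complete classification. Let
$$\mc R=\K[x,x^{-1},(x-1)^{-1}].$$
For $f\in\mc R$ and $p\in\{0,1,\infty\}$, let $\Res_pf$ be the residue of $f(x)dx$ at $p$. Let $\deg f$ be the degree of the numerator minus that of the denominator. Denote by $B(f)$ the identity
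\begin{equation}\label{Bf}
\begin{split}
&\Res_z\iota_{z,w}f(\tfrac zw)\,Y(z)(1\otimes Y(w))\mc S^{12}(z-w)(a\otimes b\otimes c)
-\Res_z\iota_{w,z}f(\tfrac zw)\,b(w)a(z)c\\
&\qquad=\Res_t\iota_{w,t}f(1+\tfrac tw)\,Y\big(Y(t)\mc S(t)(a\otimes b),w\big)c .
\end{split}
\end{equation}
For $f=x^m(x-1)^n$ this is $B_{m,n}$ divided by $w^{m+n}$. Thus every $B(f)$ holds in a quantum vertex algebra. We call a subset $\mc F\subset\mc R$ \emph{sufficient} for a class of braided state-field correspondences if every member of the class which satisfies $B(f)$ for all $f\in\mc F$ is a quantum vertex algebra. Consider the following conditions on $\mc F$:
\begin{enumerate}
\item[(R1)] $\Res_1f\neq0$ for some $f\in\mc F$;
\item[(R2)] $\Res_0f\neq\Res_\infty f$ for some $f\in\mc F$;
\item[(R3)] $\Res_0f\neq0$ for some $f\in\mc F$, or $\deg$ is unbounded above on $\mc F$;
\item[(R4)] for every $e\in\Z$ there is $f\in\mc F$ with $\Res_0(x-1)^ef\neq0$;
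\item[(P0)] some $f\in\mc F$ has a pole at $0$, or $\deg$ is unbounded above on $\mc F$;
\item[(P1)] some $f\in\mc F$ has a pole at $1$.
\end{enumerate}

\begin{theorem}\label{thm:B}
For each of the eight classes below, a subset $\mc F\subset\mc R$ is sufficient if and only if it satisfies the listed conditions.
\begin{center}
\begin{tabular}{l|l|l}
assumed for $V$ & $V/hV$ arbitrary & $V/hV$ has no polynomial vectors\\ \hline
nothing & \textup{(R1), (R2), (R4)} & \textup{(P1), (R4)}\\
skewsymmetry & \textup{(R1), (R2), (R3)} & \textup{(P1)}\\
$\mc S$-locality & \textup{(R1), (P0)} & \textup{(P1)}\\
associativity & \textup{(R4)} & \textup{(R4)}
\end{tabular}
\end{center}
\end{theorem}

For comparison, we record the answer for ordinary vertex algebras.

\begin{theorem}\label{thm:C}
For state-field correspondences over $\K$, with $\mc S=1$, the identities $B(f)$, $f\in\mc F$, characterize vertex algebras if and only if $\Res_0f\neq0$ for some $f\in\mc F$. Together with skewsymmetry, they do so if and only if some $f\in\mc F$ has a non-zero residue at $0$ or at $1$.
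\end{theorem}

So skewsymmetry and the $(-1)$-product identity characterize vertex algebras, while the quantum analogue of this statement is false in general and true in the absence of polynomial vectors.

Reductions of the Borcherds identity for ordinary vertex algebras are well studied, see \cite{MN,BK,Ros,Rob}. Their main tools are the recursions given by translation covariance and the $S_3$-symmetry of the Jacobi identity \cite{FHL}. We borrow these ideas, as well as the use of rational test functions \cite{FLM,K}. Theorem \ref{thm:C} is close to these works, and its special cases may be known. In the braided setting, besides \cite{L10,DGK}, a Borcherds identity for a different notion of quantum vertex algebra appears in \cite{AB}, and part of \cite{BK} was extended in \cite{BM}. We know of no earlier result of the form of Theorems \ref{thm:A} and \ref{thm:B}.

The classical tools do not apply directly, since no shift condition, unitarity or hexagon relation is imposed on $\mc S$. We show that the recursions, and one transposition in $S_3$, survive at the first order in $h$ at which associativity could fail. This gives the first column of Theorem \ref{thm:B}. The second column needs, in addition, a pentagon argument with four vectors.

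Section \ref{sec:2} contains the definitions and the formal calculus. Section \ref{sec:3} treats subspaces of $\mc R$. The inductive step in powers of $h$ is carried out in Section \ref{sec:4}, and in Section \ref{sec:5} for classical limits without polynomial vectors. Section \ref{sec:6} gives the counterexamples, and Section \ref{sec:7} completes the proofs.

\section{Braided state-field correspondences}\label{sec:2}

\subsection{Definitions}\label{sec:def}

We follow \cite[Sec.3]{DGK}. Write $V=V_0[[h]]$. The data are a non-zero vector $\vac\in V$ and $\K[[h]]$-linear maps $T:V\to V$,
$$
Y(z):(V_0\otimes V_0)[[h]]\to V_0((z))[[h]],\quad
\mc S(z):(V_0\otimes V_0)[[h]]\to\big(V_0\otimes V_0\otimes\K((z))\big)[[h]].
$$
The axioms are $\mc S\equiv1\bmod h$, $T\vac=0$, and
$$
Y(\vac,z)=1,\qquad a(z)\vac\in a+zV[[z]],\qquad [T,a(z)]=\partial_za(z)=Y(Ta,z).
$$
They imply
\begin{equation}\label{transl}
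a(z)\vac=e^{zT}a,\qquad e^{wT}a(z)e^{-wT}=Y(e^{wT}a,z)=\iota_{z,w}a(z+w).
\end{equation}
The product $Y^{op}$ satisfies the same axioms as $Y$.

\subsection{Calculus of formal distributions}

Let $E$ be a vector space over $\K$. We put $t=z-w$ and $x=z/w$, and we let
$$
\mc O=\K[z^{\pm1},w^{\pm1},t^{-1}]=\bigoplus_{d\in\Z}w^d\mc R,\qquad
E\{z,w\}=E[[z,w]][z^{-1},w^{-1},t^{-1}].
$$
We call the elements of $E\{z,w\}$ \emph{meromorphic}. There are injective expansion maps $\iota_1,\iota_2,\iota_3$ from $E\{z,w\}$ to
$$E((z))((w)),\qquad E((w))((z)),\qquad E((w))((t)),$$
respectively. An element $\tau=(A,B,C)$ of the direct sum of these three spaces is called a \emph{triple}. We write $\iota H=(\iota_1H,\iota_2H,\iota_3H)$.

A series is \emph{regular} in a variable if it contains no negative power of it. An element of $E((z))((w))$ has \emph{degree $<p$} if it contains no $z^i$ with $i\geq p$. A meromorphic $H$ has degree $<p$ if $\iota_1H$ does. Note that $\iota_2H$ is regular in $z$ exactly when $H$ can be written without $z^{-1}$; we then say that $H$ has \emph{no pole at $z=0$}. If moreover $\iota_3H$ is regular in $t$ and $H$ has degree $<p$, then $H$ is a polynomial in $z$ of degree $<p$ with coefficients in $E((w))$.

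For $F\in\mc O$ define
$$
\langle F,\tau\rangle=\Res_z\Res_w(\iota_1F)A-\Res_z\Res_w(\iota_2F)B-\Res_t\Res_w(\iota_3F)C .
$$
The operators $\partial_z,\partial_w$ and the transposition $\sigma:z\leftrightarrow w$ act on triples, compatibly with $\iota$. On the third component $\partial_z$ and $\partial_w$ act as $\partial_t$ and $\partial_w-\partial_t$, and
$$\sigma\big(A(z,w),B(z,w),C(w,t)\big)=\big(B(w,z),A(w,z),C(w+t,-t)\big).$$
The next lemma refines \cite[Lem.2.1]{L03}.

\begin{lemma}\label{lem:calc}
\begin{enumerate}[(a)]
\item $\langle F,\iota H\rangle=0$ for every meromorphic $H$.
\item $\langle F,D\tau\rangle=-\langle DF,\tau\rangle$ for $D=\partial_z,\partial_w,\sigma$.
\item Every triple can be written as $\iota H+(A',B',C')$, where $A'$ has degree $<0$, $B'$ is regular in $z$, and $C'$ is regular in $t$. Up to sign, the coefficients of $A'$, $B'$ and $C'$ are the pairings of the triple with $z^{j-1}w^k$, $z^{-j}w^k$ and $t^{-j}w^k$, respectively $(j\geq1$, $k\in\Z)$. In particular, a triple orthogonal to $\mc O$ has the form $\iota H$.
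\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\mc R$ we have
\begin{equation}\label{res}
\Res_z\iota_1f=-w\Res_\infty f,\qquad \Res_z\iota_2f=w\Res_0f,\qquad \Res_t\iota_3f=w\Res_1f .
\end{equation}
Only the homogeneous component of $FH$ of total degree $-2$ contributes to (a), and it lies in $E\otimes w^{-2}\mc R$. So (a) is the residue theorem. For the derivatives, (b) is integration by parts. For $\sigma$, note that the substitution $(w,t)\mapsto(w+t,-t)$ changes the sign of $\Res_t\Res_w$.

For (c), let $H$ be the sum of the part of $A$ regular in $z$, the part of $B$ with negative powers of $z$, and the part of $C$ with negative powers of $t$. Each summand is meromorphic, and $\tau-\iota H$ has the required form. The remaining claims follow from (a), because $\iota_1t^{-j}$ has degree $<0$, $\iota_2t^{-j}$ is regular in $z$, and $\iota_3z^{j}$ is regular in $t$ for all $j\in\Z$.
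\end{proof}

\subsection{The identities $B(f)$}

Fix $r\geq0$ and let $E=V/h^{r+1}V$ and $U=(E\otimes_{\K[[h]]}E)\otimes\K((t))$. For $u=\sum_ig_i(t)a_i\otimes b_i\in U$ and $c\in E$, put
$$
A(u,c)=\sum_i(\iota_1g_i)\,a_i(z)b_i(w)c,\qquad C(u,c)=Y(Y(t)u,w)c .
$$
To $a,b,c\in E$ we attach the triple
$$
\tau(a,b,c)=\Big(A\big(\mc S(t)(a\otimes b),c\big),\ b(w)a(z)c,\ C\big(\mc S(t)(a\otimes b),c\big)\Big).
$$
Then $B(f)$ holds modulo $h^{r+1}$ if and only if $\langle w^kf,\tau(a,b,c)\rangle=0$ for all $k\in\Z$ and $a,b,c\in E$.

The substitution $z=t+w$ identifies $E((z))((w))$ with $E((t))((w))$, and
$$E((t))((w))\cap E((w))((t))=E[[t,w]][t^{-1},w^{-1}].$$
Hence \eqref{ass} holds in $E$ if and only if there is a meromorphic $G$ with
\begin{equation}\label{ass2}
a(z)b(w)c=\iota_1G,\qquad Y(a(t)b,w)c=\iota_3G .
\end{equation}

\begin{lemma}\label{lem:vac}
Write $(Y\mc S-Y^{op})(t)(a\otimes b)=\sum_e\kappa_et^e$. Then $B(f)$ holds for the vectors $a,b,\vac$ if and only if $\kappa_e\Res_0(x-1)^ef=0$ for all $e$. In particular, if $\mc F$ satisfies \textup{(R4)}, then the identities $B(f)$, $f\in\mc F$, imply skewsymmetry.
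\end{lemma}

\begin{proof}
We work modulo $h^{r+1}$. Let $H=e^{wT}Y(t)\mc S(t)(a\otimes b)$ and $\kappa=\sum_e\kappa_et^e$. By \eqref{transl}, the first and third components of $\tau(a,b,\vac)$ are $\iota_1H$ and $\iota_3H$. The second one is $\iota_2e^{wT}Y^{op}(t)(a\otimes b)=\iota_2(H-e^{wT}\kappa)$. By Lemma \ref{lem:calc}(a) and \eqref{res}, $B(f)$ becomes
$$e^{wT}\sum_e\kappa_e\,w^{e+1}\Res_0(x-1)^ef=0,$$
and $e^{wT}$ is invertible on $E((w))$.
\end{proof}

\section{Stable spaces of rational functions}\label{sec:3}

Let $\partial=d/dx$. We call a subspace $\mc M\subset\mc R$ \emph{stable} if it is preserved by $\partial$ and $x\partial$. It is then also preserved by $(x-1)\partial$, and the substitution $x\mapsto1-x$ takes stable subspaces to stable subspaces.

\begin{lemma}\label{lem:stable}
Let $\mc M$ be stable.
\begin{enumerate}[(a)]
\item If some $f\in\mc M$ has a pole at $p\in\{0,1\}$, then $(x-p)^{-j}\in\mc M$ for all $j\gg0$.
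\item If $\deg$ is unbounded above on $\mc M$, then $\K[x]\subset\mc M$.
\item If $\Res_p$ is non-zero on $\mc M$, where $p\in\{0,1\}$, then every polar part at $p$ is the polar part of an element of $\mc M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\mc M$ have a pole of order at most $l$ at $1$, and let
$$g=\prod_{j=1}^l\big((x-1)\partial+j\big)f .$$
This operator kills the polar part at $1$, so $g\in\mc M\cap\K[x^{\pm1}]$. If $f$ has a pole at $0$, so does $g$, since each factor raises the order of that pole. If $\deg f\geq0$, then $\deg g=\deg f$. The monomials are eigenvectors of $x\partial$ with distinct eigenvalues, so each monomial occurring in $g$ lies in $\mc M$. Applying $\partial$ repeatedly we obtain (b), and (a) for $p=0$. The case $p=1$ follows by $x\mapsto1-x$.

For (c), the polar parts at $p$ have the basis $(x-p)^{-j}$, $j\geq1$, of eigenvectors of $(x-p)\partial$ with distinct eigenvalues. So we get $(x-p)^{-1}$ first, and then its derivatives.
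\end{proof}

For $d\in\Z$ let $(\sigma_df)(x)=x^df(1/x)$, so that $\sigma(w^df)=w^d\sigma_df$.

\begin{proposition}\label{prop:span}
Let $\mc M$ be stable.
\begin{enumerate}[(a)]
\item If $\mc M$ satisfies \textup{(R1), (R2), (R3)}, then $\mc M+\sigma_d\mc M=\mc R$ for every $d\in\Z$.
\item If $\mc M$ satisfies \textup{(R1), (P0)}, then $\mc M+(x-1)^N\K[x^{\pm1}]=\mc R$ for every $N\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\psi$ be a linear functional on $\mc R$ vanishing on $\mc M+\sigma_d\mc M$. We show that $\psi=0$. Put $\rho_{p,e}(f)=\Res_px^ef$. Then $\sum_p\rho_{p,e}=0$, and
$$
\rho_{p,e}\circ\partial=-e\rho_{p,e-1},\qquad
\rho_{p,e}\circ x\partial=-(e+1)\rho_{p,e},\qquad
\rho_{p,e}\circ\sigma_d=-\rho_{1/p,\,-d-2-e}.
$$

By (R1), (R3) and Lemma \ref{lem:stable}, for $j\gg0$ the space $\mc M$ contains $(x-1)^{-j}$. It also contains either all $x^{-j}$ with $j\gg0$ or all $x^j$ with $j\geq0$. Since $\sigma_dx^j=x^{d-j}$, the functional $\psi$ kills all but finitely many elements of the basis $\{x^j\}_{j\in\Z}\cup\{(x-1)^{-j}\}_{j\geq1}$ of $\mc R$. The coordinate functionals of this basis are linear combinations of the $\rho_{p,e}$, hence so is $\psi$. The space $\mc M+\sigma_d\mc M$ is preserved by $x\partial$, so we may assume that $\psi$ involves only one $e$. With $e'=-d-2-e$, both functionals
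$$
\psi=c_0\rho_{0,e}+c_1\rho_{1,e}+c_\infty\rho_{\infty,e},\qquad
-\psi\circ\sigma_d=c_\infty\rho_{0,e'}+c_1\rho_{1,e'}+c_0\rho_{\infty,e'}
$$
vanish on $\mc M$.

If $e\geq0$, composing $\psi$ with $\partial^e$ shows that $c_0\Res_0+c_1\Res_1+c_\infty\Res_\infty$ vanishes on $\mc M$. If $e<0$, we evaluate $\psi$ on $(x-1)^{-j}$, $j\gg0$. On this function $\rho_{\infty,e}=0$ and $\rho_{1,e}=-\rho_{0,e}=\binom e{j-1}\neq0$, so $c_0=c_1$. The same two statements hold for $e'$, with $c_0$ and $c_\infty$ exchanged. There are three cases.

If $e,e'<0$, then $c_0=c_1=c_\infty$, so $\psi=0$.

If $e,e'\geq0$, the difference of the two relations is $(c_0-c_\infty)(\Res_0-\Res_\infty)=0$ on $\mc M$. By (R2), $c_0=c_\infty$. Then $(c_1-c_0)\Res_1=0$ on $\mc M$, and (R1) gives $\psi=0$.

In the remaining case, replacing $\psi$ by $\psi\circ\sigma_d$ if needed, we have $e<0\leq e'$. Then $\psi=c\rho_{\infty,e}$ for some $c\in\K$, and $c\Res_0$ vanishes on $\mc M$. If $c\neq0$, then (R3) and Lemma \ref{lem:stable}(b) give $x^{-e-1}\in\mc M$. This is impossible, because $\rho_{\infty,e}(x^{-e-1})=-1$.

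(b) By (P0) and Lemma \ref{lem:stable}, $\mc M$ contains $\K[x]$ or $x^{-j}\K[x^{-1}]$ for some $j$. Either space maps onto $\K[x^{\pm1}]/(x-1)^N$. So the sum in (b) contains $\K[x^{\pm1}]$, and we conclude by Lemma \ref{lem:stable}(c).
\end{proof}

\section{Sufficient conditions for associativity}\label{sec:4}

In Sections \ref{sec:4} and \ref{sec:5} we fix $r\geq0$ and assume:
\begin{equation}\label{hyp}
\text{$V$ is skewsymmetric, and associativity holds modulo $h^r$.}
\end{equation}
The second assumption is empty for $r=0$. As before, $E=V/h^{r+1}V$. Let
\begin{align*}
\mc N&=\{F\in\mc O\mid\langle F,\tau(a,b,c)\rangle=0\text{ for all }a,b,c\in E\},\\
\mc M&=\{f\in\mc R\mid w^kf\in\mc N\text{ for all }k\in\Z\}.
\end{align*}
Thus $\mc M$ is the space of all $f$ for which $B(f)$ holds modulo $h^{r+1}$.

\begin{lemma}\label{lem:hU}
For $u\in hU$ and $c\in E$ there is a meromorphic $H(u,c)$ such that $A(u,c)=\iota_1H(u,c)$ and $C(u,c)=\iota_3H(u,c)$. In particular, if $u\in hU$ and $Y(t)u=0$, then $A(u,c)=0$.
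\end{lemma}

\begin{proof}
For $u=hg(t)a\otimes b$, multiply \eqref{ass2}, which holds modulo $h^r$, by $hg(t)$. The last claim follows from the injectivity of $\iota_3$.
\end{proof}

We shall write $H_{a,b,c}=H\big((\mc S(t)-1)(a\otimes b),c\big)$. Then
\begin{equation}\label{tau}
\tau(a,b,c)=\big(a(z)b(w)c+\iota_1H_{a,b,c},\ b(w)a(z)c,\ Y(a(t)b,w)c+\iota_3H_{a,b,c}\big).
\end{equation}
By \eqref{skew} and \eqref{transl}, the third component also equals $Y(b(-t)a,w+t)c$.

\begin{proposition}\label{prop:sym}
The space $\mc N$ is preserved by $\partial_z$, $\partial_w$ and $\sigma$. The space $\mc M$ is stable.
\end{proposition}

\begin{proof}
Consider the elements
\begin{align*}
u_1&=\mc S(t)(Ta\otimes b)-(T\otimes1+\partial_t)\mc S(t)(a\otimes b),\\
u_2&=\mc S(t)(a\otimes Tb)-(1\otimes T-\partial_t)\mc S(t)(a\otimes b).
\end{align*}
They lie in $hU$, since $\mc S\equiv1\bmod h$. They are killed by $Y(t)$, since both $Y$ and $Y\mc S=Y^{op}$ are translation covariant. By Lemma \ref{lem:hU}, $A(u_1,c)=A(u_2,c)=0$. Moreover,
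$$A\big((T\otimes1+\partial_t)u,c\big)=\partial_zA(u,c),\qquad A\big((1\otimes T-\partial_t)u,c\big)=\partial_wA(u,c)$$
for all $u\in U$. This proves the first components of the equalities
\begin{equation}\label{sesq}
\tau(Ta,b,c)=\partial_z\tau(a,b,c),\qquad \tau(a,Tb,c)=\partial_w\tau(a,b,c).
\end{equation}
The other components follow from the translation covariance of $Y$ and $Y^{op}$.

Next, apply $\sigma$ to $\tau(b,a,c)$. The two expressions for its third component give
$$Y(a(t)b,w)c=Y(b(-t)a,w+t)c+\iota_3\sigma H_{b,a,c}.$$
Comparing with the two expressions for the third component of \eqref{tau}, we get $\sigma H_{b,a,c}=-H_{a,b,c}$. Therefore
\begin{align*}
\sigma\tau(b,a,c)&=\big(a(z)b(w)c,\ b(w)a(z)c-\iota_2H_{a,b,c},\ Y(a(t)b,w)c\big)\\
&=\tau(a,b,c)-\iota H_{a,b,c}.
\end{align*}
The first claim now follows from Lemma \ref{lem:calc}(a),(b). The second one follows from $\partial_z(w^{k+1}f)=w^k\partial f$ and $\partial_w(w^{k+1}f)=w^k(k+1-x\partial)f$.
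\end{proof}

\begin{proposition}\label{prop:step}
Associativity holds modulo $h^{r+1}$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\mc M$ satisfies \textup{(R1), (R2), (R3)};
\item $\mc M$ satisfies \textup{(R1), (P0)}, and $V$ is $\mc S$-local.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), $\mc N$ contains $w^d(\mc M+\sigma_d\mc M)$ for all $d$, by Proposition \ref{prop:sym}. So $\mc N=\mc O$ by Proposition \ref{prop:span}(a).

In case (b), fix $a,b$. Choose $N$ so that \eqref{loc} holds in $E$ and $t^NY^{op}(t)(a\otimes b)$ is regular. For $f\in(x-1)^N\K[x^{\pm1}]$, both sides of \eqref{Bf} vanish for these $a,b$ and all $c$. By Proposition \ref{prop:span}(b), \eqref{Bf} holds for these $a,b$ and all $f$. Again $\mc N=\mc O$.

In both cases Lemma \ref{lem:calc}(c) gives $\tau(a,b,c)=\iota H$ with $H$ meromorphic. By \eqref{tau}, equation \eqref{ass2} holds with $G=H-H_{a,b,c}$.
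\end{proof}

\section{Classical limits without polynomial vectors}\label{sec:5}

\begin{remark}\label{rem:poly}
Let $v$ be a polynomial vector of a vertex algebra $V_0$. If $V_0$ contains a Virasoro field of central charge $c\neq0$, then for all $n\gg0$
$$0=[L_n,L_{-n}]v=2nL_0v+\tfrac{n^3-n}{12}cv,$$
so $v=0$. Next, suppose that $V_0\neq\K\vac$ is nondegenerate. This implies that the map $V_0\otimes V_0\otimes\K(z,w)\to V_0((z))((w))$ induced by $a\otimes b\mapsto a(z)b(w)\vac$ is injective. Take $a\notin\K\vac$ and write $a(z)v=\sum_iz^iv_i$. Then $a\otimes v-\sum_i(z-w)^i\vac\otimes v_i$ is in the kernel, so again $v=0$.
\end{remark}

The goal of this section is the following result.

\begin{proposition}\label{prop:poly}
Assume \eqref{hyp}. If $\mc M$ satisfies \textup{(P1)} and $V/hV$ has no polynomial vectors, then associativity holds modulo $h^{r+1}$.
\end{proposition}

By Proposition \ref{prop:sym} and Lemma \ref{lem:stable}(a), there is $p\geq1$ such that $(x-1)^{-j}\in\mc M$ for all $j\geq p$. We fix such a $p$.

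\subsection{The associator}

\begin{lemma}\label{lem:Phi}
For $a,b,c\in E$ there is a unique meromorphic $G(a,b,c)$ such that $Y(a(t)b,w)c=\iota_3G(a,b,c)$. The series
$$\Phi(a,b,c)=a(z)b(w)c-\iota_1G(a,b,c)$$
is regular in $w$, has degree $<p$, and has coefficients in $h^rE$.
\end{lemma}

\begin{proof}
Decompose $\tau(a,b,c)$ as in Lemma \ref{lem:calc}(c). By the choice of $p$, the component $C'$ is a polynomial in $t$ of degree $<p$ over $E((w))$, so it is meromorphic. Absorbing it in $H$, we get
$$\tau(a,b,c)=\iota H+(A'',B'',0),$$
where $A''$ has degree $<p$ and $B''$ is regular in $z$.

By \eqref{tau}, we can take $G(a,b,c)=H-H_{a,b,c}$, and then $\Phi(a,b,c)=A''$. We also have $\iota_3H=Y(b(-t)a,w+t)c$, so that $G(b,a,c)=\sigma H$. Hence $\Phi(b,a,c)(z,w)=B''(w,z)$ is regular in $w$. The last claim is associativity modulo $h^r$.
\end{proof}

In particular, each coefficient of $\Phi$ with respect to $w$ is a Laurent polynomial in $z$. We must show that $\Phi=0$. First we need a uniform bound for poles. Fix $a,b,c,d\in E$ and write $b(y)c=\sum_nX_ny^n$.

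\begin{lemma}\label{lem:unif}
There is $N$ such that, for all $n$, the series $z^NG(a,X_n,d)$ has no pole at $z=0$.
\end{lemma}

\begin{proof}
For $N\geq0$ let
$$\mc V_N=\big\{v(u)\in E((u))\ \big|\ (u+w)^NY(v(u),w)d\in E[[u,w]][u^{-1},w^{-1}]\big\}.$$
These are increasing $\K((u))$-subspaces of $E((u))$, and $\mc V_0$ contains all Laurent polynomials. By Lemma \ref{lem:Phi}, each $a(u)X_n$ lies in some $\mc V_N$, and we need a common $N$. So it suffices to show that all $a(u)X_n$ lie in $\mc V_N+W$, for one $N$ and one finite-dimensional $\K((u))$-subspace $W$. By Lemma \ref{lem:Phi}, $a(u)X_n$ differs by a Laurent polynomial from the coefficient of $y^n$ in the expansion of $G(a,b,c)(u,y)$ in $E((u))((y))$. We study these coefficients.

We first observe that, if $z^Na'(z)d$ is regular in $z$, then
\begin{equation}\label{obs}
e^{uT}v(-u)a'\in\mc V_N\quad\text{for all }v\in E.
\end{equation}
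Indeed, $Y(e^{tT}v(-t)a',w)d=\iota_3\sigma G(v,a',d)$. The series
$$\iota_2\sigma G(v,a',d)=v(w)a'(z)d-\Phi(v,a',d)(w,z)$$
becomes regular in $z$ after multiplication by $z^N$, because $\Phi$ is regular in its second variable.

Now write, as finite sums,
$$\mc S(t)(b\otimes a)=\sum_ig_i(t)\,b_i\otimes a_i,\qquad \mc S(t)(c\otimes a_i)=\sum_jg_{ij}(t)\,c_{ij}\otimes a_{ij}.$$
By skewsymmetry and \eqref{transl},
\begin{align}
G(a,b,c)(u,y)&=\sum_ig_i(y-u)\,G(b_i,a_i,c)(y,u),\label{move1}\\
b_i(y)a_i(u)c&=e^{uT}\sum_jg_{ij}(-u)\,\iota_{y,u}b_i(y-u)c_{ij}(-u)a_{ij};\label{move2}
\end{align}
to check \eqref{move1}, compare the expansions in powers of $u-y$. Define a meromorphic series $\Gamma_i$ by
\begin{equation}\label{move3}
G(b_i,a_i,c)(y,u)=e^{uT}\sum_jg_{ij}(-u)\,G(b_i,c_{ij},a_{ij})(y-u,-u)+\Gamma_i(y,u).
\end{equation}
By \eqref{move2} and Lemma \ref{lem:Phi}, the expansion of $\Gamma_i$ in $E((y))((u))$ has degree $<p$ in $y$. Hence, for large $l$, the series $(uy(y-u))^l\Gamma_i$ is a polynomial in $y$ with coefficients in $E[[u]]$. Let $W$ be the $\K((u))$-span of these coefficients, for all $i$.

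Expand \eqref{move3} in $E((u))((y))$. The coefficients of $\Gamma_i$ with respect to $y$ lie in $W$. The other term becomes
$$\sum_jg_{ij}(-u)\,e^{uT}Y(b_i(y)c_{ij},-u)a_{ij}.$$
By \eqref{obs}, its coefficients lie in one $\mc V_N$, since there are finitely many $a_{ij}$. Finally, $g_i(y-u)$ expands in $\K((u))[[y]]$, so \eqref{move1} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:poly}}

Let $a_+(z)$ be the part of $a(z)$ regular in $z$. We attach variables $z_1,z_2,z_3$ to $a,b,c$, and we put
$$u=z_1-z_3,\qquad y=z_2-z_3,\qquad s=z_1-z_2 .$$
Take $N$ large, depending on $a,b,c,d$, and let
$$\Pi=(z_1su)^N,\qquad L=3N+p,\qquad \mc D=\partial_{z_1}^L\circ\Pi,$$
where $z_2,z_3$ are fixed in the derivative. Consider
$$Q=Y\big(G(a,b,c)(u,y),z_3\big)d,\qquad P=a_+(z_1)\,G(b,c,d)(z_2,z_3).$$
Expanding $z_2^{-1}=(z_3+y)^{-1}$ in non-negative powers of $y$, we view both as elements of $E((z_3))\{u,y\}$.

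\emph{Step 1: $\mc DQ=\mc DP$.}
Write $\Phi(a,b,c)(u,y)=\sum_n\varphi_n(u)y^n$, and expand $Q-P$ in $E((z_3))((u))((y))$. The coefficient of $y^n$ is the $\iota_3$-expansion of the meromorphic series
$$R_n(z_1,z_3)=G(a,X_n,d)(z_1,z_3)-Y(\varphi_n(u),z_3)d-a_+(z_1)X_n(z_3)d .$$
By Lemma \ref{lem:Phi}, $R_n$ has degree $<p$. By Lemma \ref{lem:unif}, $z_1^NR_n$ has no pole at $z_1=0$, for every $n$.

Now $\Pi=z_1^Nu^N(u-y)^N$. So each coefficient of $\Pi(Q-P)$ with respect to $y$ is meromorphic in $(z_1,z_3)$, has degree $<L$, and has no pole at $z_1=0$. It is also regular in $u$, since $(su)^N$ clears the denominators $s$ and $u$ of $Q$. Hence it is a polynomial in $z_1$ of degree $<L$, and it is killed by $\partial_{z_1}^L$.

\emph{Step 2.}
Expand $Q$ and $P$ in powers of $s$ instead. We get the expansions of
$$G(a(s)b,c,d)(z_2,z_3)\qquad\text{and}\qquad a_+(z_2+s)\,G(b,c,d)(z_2,z_3),$$
which lie in $E\{z_2,z_3\}((s))$. By Step 1, these two series have the same image under $\mc D$. Applying $\iota_1$ to each coefficient, we obtain
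\begin{equation}\label{pent}
\begin{split}
&\mc D\Big(\Phi(a(s)b,c,d)(z_2,z_3)-a_+(z_2+s)\,\Phi(b,c,d)(z_2,z_3)\Big)\\
&\qquad=\mc D\Big(\big(Y(a(s)b,z_2)-a_+(z_2+s)b(z_2)\big)c(z_3)d\Big).
\end{split}
\end{equation}

Take the coefficient of $z_3^0$. On the right, it involves only the finitely many coefficients $v$ of non-positive powers of $z_3$ in $c(z_3)d$. For each of them, the meromorphic series $G(a,b,v)(z_1,z_2)-a_+(z_1)b(z_2)v$ has degree $<p$. For $N$ large, its product with $\Pi$ is a polynomial in $z_1$ of degree $<L$. So the right side contributes $0$.

On the left of \eqref{pent} we can set $z_3=0$, since $\Phi$ is regular in $z_3$. Put
$$\phi(z)=\Phi(b,c,d)(z,0),\qquad
\Theta(z_1,z_2)=\partial_{z_1}^L\big(z_1^{2N}(z_1-z_2)^Na_+(z_1)\phi(z_2)\big).$$
Thus $\phi$ is a Laurent polynomial and $\Theta\in E[[z_1]][z_2^{\pm1}]$. We have shown that
\begin{equation}\label{Theta}
\Theta(z_2+s,z_2)=\partial_s^L\Big((z_2+s)^{2N}s^N\,\Phi(a(s)b,c,d)(z_2,0)\Big).
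\end{equation}
By Lemma \ref{lem:Phi}, the right side contains no power $z_2^i$ with $i\geq2N+p$.

\emph{Step 3.}
Let $l$ be the number of powers of $z_2$ which occur in $\Theta(z_1,z_2)$. Its homogeneous component of total degree $\delta$ has the form $z_2^\delta\Theta_\delta(z_1/z_2)$, where $\Theta_\delta$ is a polynomial with at most $l$ terms. By \eqref{Theta}, $\Theta_\delta$ vanishes at $1$ to order greater than $\delta-2N-p$. By the Vandermonde determinant, a non-zero polynomial with at most $l$ terms vanishes at $1$ to order less than $l$. So $\Theta_\delta=0$ for $\delta\gg0$, and $\Theta$ is a Laurent polynomial.

Suppose that $\phi\neq0$, and let $vz^j$ be its lowest term. The coefficient of $z_2^j$ in $\Theta$ is $\partial_{z_1}^L(z_1^{3N}a_+(z_1)v)$. Hence $a(z)v$ is a Laurent polynomial. Here $v$ does not depend on $a$, which was arbitrary, and $v\in h^rE\simeq V/hV$. So $v$ is a non-zero polynomial vector, a contradiction.

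We conclude that $\Phi(b,c,d)(z,0)=0$ for all $b,c,d$. By translation covariance, $\Phi(b,Tc,d)=\partial_w\Phi(b,c,d)$. Therefore $\Phi=0$, which is \eqref{ass2}. \qed

\section{Examples}\label{sec:6}

None of the braided state-field correspondences in this section is a quantum vertex algebra. The classical limit in the first two is the commutative vertex algebra $V_0=\K[\xi,T\xi,T^2\xi,\dots]$, with $a(z)b=(e^{zT}a)b$. It has no polynomial vectors, since $(T^k\xi)v\neq0$ for all $k$ when $v\neq0$.

\begin{example}\label{ex:R4}
Fix $e\in\Z$ and a linear functional $\epsilon$ on $V_0$ with $\epsilon(\vac)=1$. Keep the product of $V_0$ on $V_0[[h]]$, and put
$$\mc S(t)(a\otimes b)=a\otimes b+ht^e\epsilon(a)\epsilon(b)\,\vac\otimes\vac .$$
Associativity holds and skewsymmetry fails. Up to a triple $\iota H$, we have $\tau(a,b,c)=-h\epsilon(a)\epsilon(b)\,(0,\iota_2t^ec,0)$. So $B(f)$ holds whenever $\Res_0(x-1)^ef=0$.
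\end{example}

\begin{example}\label{ex:P1}
For homogeneous polynomials $a,b\in V_0$ of degrees $i,j$, put
$$a(z)b=e^{hi^2j}(e^{zT}a)b,\qquad \mc S(t)(a\otimes b)=e^{h(j^2i-i^2j)}a\otimes b .$$
For $c$ of degree $k$, the first two components of $\tau(a,b,c)$ are both equal to
$$e^{h(j^2i+i^2k+j^2k)}(e^{zT}a)(e^{wT}b)c,$$
and the third one is regular in $t$. So $\mc S$-locality holds, and $B(f)$ holds for every $f$ without a pole at $1$. Associativity fails for $a=b=c=\xi$, where the two sides carry the factors $e^{3h}$ and $e^{5h}$.
\end{example}

The remaining examples come from one construction. Let $W$ be the free $\K[T]$-module on $v_1,\dots,v_5$. Choose $\mu(t)(v_i\otimes v_j)\in W[t^{\pm1}]$, and extend $\mu$ to $W\otimes W$ by
$$\mu(t)(Ta\otimes b)=\partial_t\mu(t)(a\otimes b),\qquad \mu(t)(a\otimes Tb)=(T-\partial_t)\mu(t)(a\otimes b).$$
On $V=(\K\vac\oplus W)[[h]]$ put $Y(\vac,t)=1$ and, for $a,b\in W$,
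\begin{gather*}
a(t)\vac=e^{tT}a,\qquad a(t)b=h\mu(t)(a\otimes b),\\
\mc S(t)(a\otimes b)=a\otimes b-h\vac\otimes\mu(t)(a\otimes b)+h\mu(-t)(b\otimes a)\otimes\vac .
\end{gather*}
Let $\mc S(t)$ fix $a\otimes b$ if $a$ or $b$ is $\vac$. This is a braided state-field correspondence, and $Y\mc S=Y^{op}$ by construction.

If $a$ or $b$ is $\vac$, then $\tau(a,b,c)=\iota H$, where $H$ is $b(w)c$ or $a(z)c$, respectively. If $c=\vac$, then $\tau(a,b,c)=\iota H$ with $H=e^{wT}Y^{op}(t)(a\otimes b)$.

Now let $a,b,c\in W$. Both $a(z)b(w)c$ and $G(a,b,c)=Y(a(t)b,w)c$ lie in $h^2W\otimes\mc O$. Put $\Phi(a,b,c)=a(z)b(w)c-G(a,b,c)\in h^2W\otimes\mc O$. By \eqref{ass2}, associativity forces $\Phi=0$. The definition of $\mc S$ gives
\begin{equation}\label{nil}
\tau(a,b,c)=\iota\,\sigma G(b,a,c)+\big(\iota_1\Phi(a,b,c),\ \iota_2\sigma\Phi(b,a,c),\ 0\big).
\end{equation}

In each example below we list the non-zero values of $\mu$ on generators. The only triples of generators on which $\Phi$ can be non-zero are given by
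$$\Phi(v_1,v_2,v_3)=h^2\gamma_1v_5,\qquad \sigma\Phi(v_2,v_1,v_3)=h^2\gamma_2v_5,$$
with $\gamma_1,\gamma_2\in\mc O$ and $\gamma_1\neq0$. Replacing $a$, $b$ or $c$ by its image under $T$ applies $\partial_z$, $\partial_w$ or $T-\partial_z-\partial_w$, respectively, to \eqref{nil}. Hence $B(f)$ holds provided that
\begin{equation}\label{test}
\Res_z\big(\iota_1(f\gamma_1')-\iota_2(f\gamma_2')\big)=0
\end{equation}
for every pair $(\gamma_1',\gamma_2')$ obtained from $(\gamma_1,\gamma_2)$ or $(\sigma\gamma_2,\sigma\gamma_1)$ by applying a monomial in $\partial_z,\partial_w$. We evaluate \eqref{test} by \eqref{res}.

\begin{example}\label{ex:I}
For $q\geq0$ let
$$\mu(t)(v_1\otimes v_2)=-t^{-q}v_4,\quad \mu(t)(v_2\otimes v_1)=-(-t)^{-q}v_4,\quad \mu(t)(v_4\otimes v_3)=v_5 .$$
Then $\gamma_1=\gamma_2=t^{-q}$. For $a,b,c\in W$ we have $a(z)b(w)c=0$ and $G(a,b,c)=\sigma G(b,a,c)$, so the first two components of \eqref{nil} vanish. With the formulas for the vacuum above, this shows that $V$ is $\mc S$-local.

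If $q=0$, condition \eqref{test} says that $\Res_1f=0$. If $q>0$, it says that
$$(\Res_\infty+\Res_0)(x-1)^{-j}f=0\quad\text{for all }j\geq q.$$
This holds if $f$ has no pole at $0$ and $\deg f\leq q-2$.
\end{example}

\begin{example}\label{ex:II}
Let $\mu(t)(v_1\otimes v_2)=-v_4$, $\mu(t)(v_2\otimes v_1)=v_4$ and $\mu(t)(v_4\otimes v_3)=v_5$. Then $(\gamma_1,\gamma_2)=(1,-1)$, and \eqref{test} says that $\Res_0f=\Res_\infty f$.
\end{example}

\begin{example}\label{ex:III}
For $q>0$ let $\mu(t)(v_2\otimes v_3)=v_4$ and $\mu(t)(v_1\otimes v_4)=t^{-q}v_5$. Then $(\gamma_1,\gamma_2)=(z^{-q},0)$. The pairs in \eqref{test} are multiples of $(z^{-j},0)$ and $(0,w^{-j})$, with $j\geq q$. So $B(f)$ holds if $\deg f\leq q-2$ and $\Res_0f=0$.
\end{example}

\section{Characterizations of quantum vertex algebras}\label{sec:7}

\subsection{Proof of Theorem \ref{thm:B}}

We first prove that the conditions are sufficient. In the first and fourth rows, (R4) gives skewsymmetry by Lemma \ref{lem:vac}. In the third row skewsymmetry follows from $\mc S$-locality. So $V$ is skewsymmetric in all cases, and by Theorem \ref{thm:DGK}(i) it remains to prove associativity. This settles the fourth row.

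In the other rows we prove associativity modulo $h^r$ by induction on $r$. At each step \eqref{hyp} holds and $\mc F\subset\mc M$, so $\mc M$ inherits the conditions satisfied by $\mc F$. Note that (R4) implies (R3). The inductive step is Proposition \ref{prop:step} in the first column, and Proposition \ref{prop:poly} in the second.

Conversely, suppose that one of the listed conditions fails. The following examples then lie in the given class and satisfy $B(f)$ for all $f\in\mc F$. If (R4) fails, take Example \ref{ex:R4}. If (P1) fails, take Example \ref{ex:P1}. If (R1) fails, take Example \ref{ex:I} with $q=0$. If (P0) fails, take Example \ref{ex:I} with $q\gg0$. If (R2) fails, take Example \ref{ex:II}. If (R3) fails, take Example \ref{ex:III} with $q\gg0$. \qed

\subsection{Proof of Theorem \ref{thm:A}}

Let $f=x^m(x-1)^n$. If $m,n<0$, then
$$\Res_\infty f=0,\qquad \Res_1f=-\Res_0f=\binom m{-n-1}\neq0 .$$
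So $\{f\}$ satisfies (R1), (R2), (R3) and (P0). Conversely, for $\{f\}$, condition (R1) forces $n<0$, and each of (R3), (P0) forces $m<0$. Condition (R4) holds for $\{f\}$ exactly when $m=-1$; for $m\neq-1$ take $e=-n$. This proves (i) and (iii), with their optimality.

Part (ii) follows from (i). The functions $x^m(x-1)^n$ with $n\geq0$ have no pole at $1$, so they satisfy neither (R1) nor (P1).

Finally, let $\mc F=\{(x-1)^n\mid n\in\Sigma\}$, where $\Sigma\subset\Z$. Each of (R1), (R2) is equivalent to $-1\in\Sigma$. Each of (R3), (P0) is equivalent to $\Sigma$ being unbounded above. Condition (P1) says that $\Sigma$ contains a negative integer. This proves (iv) and (v), with their optimality. \qed

\subsection{Proof of Theorem \ref{thm:C}}

Let $V_0$ be a state-field correspondence over $\K$, and take $V=V_0[[h]]$, $\mc S=1$. Let $\mc M$ be the space of all $f$ for which $B(f)$ holds. Since $\mc S=1$, equations \eqref{sesq} hold without any further assumption, so $\mc M$ is stable. If $\Res_0$ is non-zero on $\mc M$, then by Lemma \ref{lem:stable}(c) some element of $\mc M$ has polar part $x^{-1}$ at $0$. So $\mc M$ satisfies (R4), and skewsymmetry holds by Lemma \ref{lem:vac}.

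Now assume skewsymmetry. In $B(f)$ for the vectors $a,c,b$, replace the variables $(z,w,t)$ by $(t,-w,z)$, and apply $e^{wT}$. By \eqref{skew} and \eqref{transl}, the three products become $a(z)b(w)c$, $Y(a(t)b,w)c$ and $b(w)a(z)c$, in this order. The result is $B(\tilde f)$ for $a,b,c$, where $\tilde f(x)=f(1-x)$. Thus $f\in\mc M$ implies $\tilde f\in\mc M$.

The residues of $\tilde f$ at $0,1,\infty$ are $-\Res_1f$, $-\Res_0f$, $-\Res_\infty f$. If $f$ has a non-zero residue, then $\{f,\tilde f\}$ satisfies (R1) and (R3). It also satisfies (R2), since otherwise the three residues of $f$ would be equal, hence zero. By Theorem \ref{thm:B}, $V_0$ is a vertex algebra.

For the converse, view a unital algebra as a state-field correspondence with $T=0$. It is a vertex algebra only if it is commutative and associative. By \eqref{res}, $B(f)$ reads
$$(\Res_\infty f)\,a(bc)+(\Res_0f)\,b(ac)+(\Res_1f)\,(ab)c=0 .$$
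If $\Res_0f=0$, this holds in a non-commutative associative algebra. If all residues vanish, it holds in a commutative non-associative algebra, which is skewsymmetric. \qed

\begin{remark}
Theorem \ref{thm:B} concerns identities between fields, in which all powers of $w$ are imposed together. We do not classify arbitrary sets of single coefficients $\langle z^mw^kt^n,\tau(a,b,c)\rangle=0$. Example \ref{ex:I} with $q\gg0$ shows that such a set does not characterize quantum vertex algebras if $m+n+k$ is bounded above on it, even in the presence of $\mc S$-locality. In particular, no finite set of coefficients does.
\end{remark}

\end{document}
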